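\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conv}{Conv}

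\title{Euler Discriminant of Complements of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The principal $A$-determinant $E_A$ detects where the Euler characteristic of a hypersurface complement in a torus drops, but it often vanishes identically once the coefficients are constrained to a subvariety $Z$. We prove that, for any monomial order, the smallest partial derivative of $E_A$ that does not vanish identically on $Z$ is a defining equation of the Euler discriminant of $Z$. This holds for arbitrary Laurent polynomials and for every irreducible $Z$ with nonzero generic Euler characteristic. The remaining families are covered after splitting off a torus. For hyperplanes, the equation gives back the product of minors found by Fevola and Matsubara-Heo. We also give formulas for the multiplicities of all components.
\end{abstract}

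\section{Introduction}

An Euler integral is a twisted period
\[
I_\Gamma(z)\,=\,\int_\Gamma f_0(\alpha;z)^{s_0}\cdots f_\ell(\alpha;z)^{s_\ell}\,\alpha_1^{\nu_1}\cdots\alpha_n^{\nu_n}\,\frac{d\alpha_1}{\alpha_1}\wedge\cdots\wedge\frac{d\alpha_n}{\alpha_n},
\]
where the $f_i$ are Laurent polynomials with coefficients $z$. The Cayley trick reduces its study to the case of one polynomial. We therefore fix a finite set $A$ that affinely generates $\ZZ^n$, and consider
\[
f_z\,=\,\sum_{a\in A}z_a\alpha^a,\qquad X_z\,=\,(\CC^*)^n\setminus V(f_z),\qquad \chi_z\,=\,(-1)^n\chi(X_z).
\]
In applications, $z$ is confined to an irreducible subvariety $Z\subset\CC^A$. The \emph{Euler discriminant} $\nabla_\chi(Z)$ is the set of $z\in Z$ at which $\chi_z$ is below its generic value $\chi^*$ on $Z$. It goes back to Esterov \cite{Est}, and it was proposed in \cite{FMT} as the singular locus of a Feynman integral.

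For $Z=\CC^A$, the Euler discriminant is the zero set of the principal $A$-determinant $E_A$ of Gelfand, Kapranov and Zelevinsky \cite{GKZ,Est,ABB}. For the subvarieties that arise in physics, $E_A$ tends to vanish identically. Fevola and Matsubara-Heo \cite[Theorem~4.1]{FM} overcame this when all $f_i$ are linear. In that case $E_A$ is the product of all minors of the coefficient matrix. They proved that, if $\chi^*>0$, the minors that do not vanish identically on $Z$ cut out $\nabla_\chi(Z)$.

Less is known in higher degree. Telen and Wiesmann \cite{TW} gave algorithms for $\nabla_\chi(Z)$. For smooth $Z$ and a large class of very affine families, Matsubara-Heo \cite{MH} proved that it has pure codimension one and is the singular locus of a hypergeometric $D$-module. He also showed how to compute it, with multiplicities, from the likelihood equations. These results give no closed equation, and they do not show that one equation suffices. The recipe for hyperplanes fails already for cubics in one variable (Example~\ref{ex:cubic1}). Moreover, $\chi_z$ is not determined by which factors of $E_A$ vanish at $z$ \cite{HKNR}. On the other hand, Dlapa, Helmer, Papathanasiou and Tellander \cite[\S3.4]{DHPT} found evidence at one loop that singularities at special kinematics can be extracted from $E_A$ by a limiting process.

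In this article we find the defining equation for all $A$ and all $Z$. Our results are the following.
\begin{enumerate}[(1)]
\item \emph{The equation.} Fix any monomial order on $\NN^A$, and let $\gamma$ be the smallest multi-index such that $\partial^\gamma E_A$ does not vanish identically on $Z$. If $\chi^*>0$, then Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
\nabla_\chi(Z)\,=\,\{z\in Z\mid \partial^\gamma E_A(z)=0\}.
\end{equation}
Thus the Euler characteristic drops exactly where the multiplicity of $E_A$ jumps. The variety $Z$ may be singular, and the torus may be replaced by any smooth irreducible very affine variety. Theorem~\ref{thm:ess} identifies the right-hand side of \eqref{eq:intro} also when $\chi^*=0$.
\item \emph{The multiplicities.} Theorem~\ref{thm:mult} gives two formulas for $\chi_z$ at every point $z$, and so for the multiplicity of every component of $\nabla_\chi(Z)$. The first uses $E_A$ and one further resultant. The second uses only the tangent cone of $E_A$ at $z$. It requires each face of $\Conv(A)$ to have a point of $A$ in its relative interior, which can be arranged by enlarging $A$.
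\end{enumerate}
Formula \eqref{eq:intro} contains \cite[Theorem~4.1]{FM}, because the derivatives of a minor are minors. It gives a similar product formula for quadrics, hence for one-loop Feynman integrals with arbitrary kinematics. It also yields polynomials $D_1,\dots,D_{\vol(A)}$ such that $\chi_z$ is the largest $k$ with $D_k(z)\ne0$.

Several ideas in the proofs come from earlier work. Following critical points along a degeneration is the method of \cite{ABF,TW,MH}, and it rests on Huh's theorem \cite{Huh}. The link between escaping critical points and rational hyperplanes of exponents appears in \cite{SV}. Lemma~\ref{lem:width} is modeled on Esterov's study of Newton polytopes of Euler discriminants \cite{Est}, and Corollary~\ref{cor:degmult} is a toric form of the formulas for the multiplicity of a dual variety in \cite{Dim,Par}. The main additional step is Section~\ref{sec:tame}. There we show that a constant nonzero Euler characteristic forces the Euler characteristics of general hypersurface sections to be constant as well.

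\medskip\noindent
\textbf{Outline.} Section~\ref{sec:setup} fixes notation and expresses the widths of the Newton polytope of a Taylor expansion of $E_A$ as Euler characteristics. Section~\ref{sec:tame} studies the points of $Z$ where the Euler characteristic does not drop. In Section~\ref{sec:main} we prove \eqref{eq:intro} and derive its consequences. Section~\ref{sec:mult} deals with multiplicities.

\section{Euler discriminant and principal A-determinant}\label{sec:setup}

\subsection{Euler discriminant}

Let $Y\subset(\CC^*)^n$ be a smooth irreducible closed subvariety of dimension $d$. The main case is $Y=(\CC^*)^n$. Let $A\subset\ZZ^n$ be finite and nonempty. For $z\in\CC^A$ we set
\begin{equation}\label{eq:family}
f_z=\sum_{a\in A}z_a\alpha^a,\qquad X_z=Y\setminus V(f_z),\qquad \chi_z=(-1)^d\chi(X_z).
\end{equation}
We regard $X_z$ as a closed subvariety of $(\CC^*)^{n+1}$, with coordinates $(\alpha,y)$, through $y=f_z(\alpha)$. Throughout, $Z\subset\CC^A$ is an irreducible locally closed subvariety, $\chi^*$ is the generic value of $\chi_z$ on $Z$, and
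\[
\nabla_\chi(Z)\,=\,\{z\in Z\mid\chi_z<\chi^*\}.
\]
By Lemma~\ref{lem:count} below, $\chi^*$ is also the maximal value on $Z$.

The word \emph{general} means outside a proper closed subset, and \emph{very general} means outside a countable union of such subsets. We use freely that the Euler characteristic is additive, that the Euler characteristic of the fibers of a morphism is a constructible function, and that the integral of this function is the Euler characteristic of the source. A constructible function on a product of two irreducible varieties takes its generic value when the two arguments are chosen general one after the other, in either order.

\begin{remark}
Complements of several hypersurfaces are included, by the Cayley trick \cite[Theorem~2.2]{FM}. Indeed, project the complement of $V(f_0+\beta_1f_1+\dots+\beta_\ell f_\ell)$ in $Y\times(\CC^*)^\ell$ to $Y$. The fiber has Euler characteristic $(-1)^\ell$ over $Y\setminus V(f_0\cdots f_\ell)$, and $0$ elsewhere. So the two complements have the same signed Euler characteristic.
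\end{remark}

\subsection{Critical points along arcs}

On a torus with coordinates $x_1,\dots,x_N$, we write $\omega_\nu=\sum_i\nu_i\,dx_i/x_i$. The zeros of the restriction of $\omega_\nu$ to a smooth subvariety are called its \emph{critical points} for $\nu$. The next result is \cite[Theorem~1]{Huh}; see also \cite{FK}.

\begin{theorem}[\cite{Huh}]\label{thm:huh}
Let $X\subset(\CC^*)^N$ be smooth, closed and of pure dimension $d$. For general $\nu\in\CC^N$, it has exactly $(-1)^d\chi(X)$ critical points, and all of them are nondegenerate.
\end{theorem}

Let $K=\CC\{\!\{t\}\!\}$ be the field of Puiseux series, with valuation $\val:K^*\to\QQ$ and valuation ring $\OO$. The residue of $c\in\OO$ is denoted by $\bar c\in\CC$. We apply both operations to vectors entrywise. A point $p\in(K^*)^N$ \emph{escapes} if $\val p\neq0$.

An \emph{arc at $z_0\in Z$} is a point $z(t)\in Z(\CC[[t]])$ with $z(0)=z_0$. It is \emph{generically in} an open set $Z^\circ\subset Z$ if $z(t)\in Z^\circ(K)$. Such arcs exist for every $z_0$ and every dense open $Z^\circ$: normalize an irreducible curve through $z_0$ that meets $Z^\circ$, or take the constant arc if $Z$ is a point.

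\begin{lemma}\label{lem:count}
Let $Z$ be an irreducible variety, and let $\mathcal X\subset(\CC^*)^N\times Z$ be closed and smooth over $Z$ of pure relative dimension $d$. Put $\chi_z=(-1)^d\chi(\mathcal X_z)$, with generic value $\chi^*$. There is a dense open set $Z^\circ\subset Z$ with the following property. If $z(t)$ is an arc at $z_0\in Z$ that is generically in $Z^\circ$, and $\nu\in\CC^N$ is general, then $\mathcal X_{z(t)}$ has exactly $\chi^*$ critical points over $K$, and exactly $\chi^*-\chi_{z_0}$ of them escape.
\end{lemma}

\begin{proof}
Consider the zero scheme of the relative form $\omega_\nu$ in $\mathcal X\times\CC^N$. By Theorem~\ref{thm:huh}, its general fiber over $Z\times\CC^N$ consists of $\chi^*$ reduced points. Hence it is finite \'etale of degree $\chi^*$ over a dense open set $\Omega$. Let $Z^\circ$ be the projection of $\Omega$ to $Z$. Then $(z(t),\nu)\in\Omega(K)$ for general $\nu\in\CC^N$, which gives the first count.

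Since $\mathcal X$ is closed, a critical point of valuation zero is an $\OO$-point of $\mathcal X$, and it reduces to a critical point of $\mathcal X_{z_0}$. For general $\nu$ there are $\chi_{z_0}$ of the latter, all nondegenerate. By Hensel's lemma each has exactly one lift.
\end{proof}

In particular $0\le\chi_{z_0}\le\chi^*$. Applying this to all irreducible subvarieties of $\CC^A$, we recover the known fact \cite{FMT,TW} that the sets $\{z\in\CC^A\mid\chi_z\le k\}$ are closed.

\subsection{Principal A-determinant and its Taylor polytopes}

Let $\chi^{\rm gen}$ be the generic value of $\chi_z$ on all of $\CC^A$. For an irreducible polynomial $\Delta$, let $m_\Delta\geq0$ be the value of $\chi^{\rm gen}-\chi_z$ at a general point of $V(\Delta)$. Following \cite{Est}, we set
\[
E\,=\,\prod_\Delta\Delta^{m_\Delta}\,\in\,\CC[z_a\,;\,a\in A],
\]
with one factor for each irreducible hypersurface. The product is finite. It is homogeneous, because $\chi_z$ is invariant under scaling $z$. In the toric case, $E$ is a classical object. The following statement is from \cite{Est}; see also \cite[Theorems~2.5 and~2.6]{FM}.

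\begin{theorem}[\cite{Est}]\label{thm:esterov}
Suppose that $Y=(\CC^*)^n$ and that $A$ affinely generates $\ZZ^n$. Then $\chi^{\rm gen}$ is the normalized volume $\vol(A)$ of $\Conv(A)$. Up to a scalar, $E$ is the principal $A$-determinant
\[
E_A\,=\,\prod_Q\Delta_{A\cap Q}^{m_Q},
\]
where $Q$ runs over the faces of $\Conv(A)$, the polynomial $\Delta_{A\cap Q}$ is the $(A\cap Q)$-discriminant, and the $m_Q>0$ are the exponents of \cite[Chapter~10, Theorem~1.2]{GKZ}.
\end{theorem}

Consider the Taylor expansion $E(z+u)=\sum_{\gamma\in\NN^A}\partial^\gamma E(z)\,u^\gamma/\gamma!$. We define
\[
S(z)=\{\gamma\mid\partial^\gamma E(z)\ne0\},\qquad S(Z)=\bigcup_{z\in Z}S(z).
\]
The \emph{Taylor polytopes} $P(z)$ and $P(Z)$ are the convex hulls of these finite sets. We have $P(z)\subset P(Z)$ for $z\in Z$, with equality for general $z$. The multiplicity $\mult_zE$ is the least value of $|\gamma|$ on $S(z)$, and $\mult_ZE$ is the least value on $S(Z)$. For $w\in\ZZ^A$, the width $\wid_wP$ is the difference between the maximum and the minimum of $\langle w,\cdot\rangle$ on $P$.

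\begin{lemma}\label{lem:width}
Let $z\in\CC^A$ and $w\in\ZZ^A$. For $u\in\CC^A$, put
\begin{equation}\label{eq:U}
g_u(\alpha,\tau)=\sum_{a\in A}u_a\tau^{w_a}\alpha^a,\qquad U_{z,u}=(Y\times\CC^*)\setminus V(f_z+g_u).
\end{equation}
Then $\wid_wP(z)=(-1)^{d+1}\chi(U_{z,u})$ for general $u$.
\end{lemma}

\begin{proof}
Let $\zeta(\tau)=(z_a+u_a\tau^{w_a})_{a\in A}$. The fiber of $U_{z,u}$ over $\tau\in\CC^*$ is $X_{\zeta(\tau)}$. Since $\chi(\CC^*)=0$, we get
\begin{equation}\label{eq:sum}
(-1)^{d+1}\chi(U_{z,u})\,=\,\sum_{\tau\in\CC^*}\bigl(\chi^{\rm gen}-\chi_{\zeta(\tau)}\bigr)
\end{equation}
as soon as the sum is finite. There is a closed set $\Sigma\subset\CC^A$ of codimension at least two, outside of which the reduced hypersurface $V(E)$ is smooth and $\chi^{\rm gen}-\chi_\zeta=\mult_\zeta E$. The group $(\CC^*)^A$ acts transitively on $z+(\CC^*)^A$, and $\zeta$ is the translate by $u$ of a fixed map. By Kleiman's theorem \cite{Kle}, for general $u$ the map $\zeta$ avoids $\Sigma$ and is transverse to the reduced hypersurface $V(E)$. Hence \eqref{eq:sum} counts, with multiplicity, the roots in $\CC^*$ of
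\[
E(\zeta(\tau))\,=\,\sum_\gamma\frac{\partial^\gamma E(z)}{\gamma!}\,u^\gamma\,\tau^{\langle w,\gamma\rangle}.
\]
For general $u$, the highest and lowest exponents of $\tau$ differ by $\wid_wP(z)$.
\end{proof}

\begin{corollary}\label{cor:degmult}
For every $z\in\CC^A$ and general $u\in\CC^A$,
\[
\deg E-\mult_zE\,=\,(-1)^d\chi\bigl(X_z\setminus V(f_u)\bigr)\,\geq\,\chi_z.
\]
\end{corollary}

\begin{proof}
Take $w=(1,\dots,1)$, so that $\wid_wP(z)=\deg E-\mult_zE$ and $g_u=\tau f_u$. The fiber of $U_{z,u}\to Y$ has Euler characteristic $-1$ where $f_zf_u\neq0$, and $0$ elsewhere. This gives the equality. By Bertini's theorem, $X_z\cap V(f_u)$ is empty or smooth of pure dimension $d-1$. So the inequality follows from Theorem~\ref{thm:huh}.
\end{proof}

\begin{example}\label{ex:cubic1}
Let $Y=\CC^*$ and $A=\{0,1,2,3\}$. Then $\chi_z$ is the number of distinct nonzero roots of $f_z$ for $z\ne0$, and $E_A=z_0z_3\Delta_A$, where
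\[
\Delta_A=z_1^2z_2^2-4z_0z_2^3-4z_1^3z_3-27z_0^2z_3^2+18z_0z_1z_2z_3.
\]
Let $Z$ be the plane of cubics $(\alpha-1)^2(b+c\alpha)$. Here $\chi^*=2$ and $\nabla_\chi(Z)=V(bc(b+c))$. The factor $\Delta_A$ vanishes identically on $Z$. The other two factors restrict to $b$ and $c$, so they miss the component $V(b+c)$. We return to this family in Sections~\ref{sec:main} and~\ref{sec:mult}.
\end{example}

\section{Tame points of a family}\label{sec:tame}

\subsection{Conormal vectors at infinity}

Let $X\subset(K^*)^N$ be a smooth closed subvariety. A vector $\eta\in K^N$ is \emph{conormal} to $X$ at $p$ if $\omega_\eta$ vanishes on $T_pX$.

\begin{definition}
The variety $X$ is \emph{tame} if $\langle\bar\eta,\val p\rangle=0$ for all $p\in X$ and all conormal vectors $\eta\in\OO^N$ at $p$. A point $z_0\in Z$ is \emph{tame} for the family \eqref{eq:family} if there is a dense open set $Z^\circ\subset Z$ such that $X_{z(t)}\subset(K^*)^{n+1}$ is tame for every arc $z(t)$ at $z_0$ that is generically in $Z^\circ$.
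\end{definition}

The conormal vectors of $X\times K^*$ are the vectors $(\eta,0)$ with $\eta$ conormal to $X$. Thus $X$ is tame if and only if $X\times K^*$ is tame.

\begin{proposition}\label{prop:tame}
Suppose that $\chi^*>0$. Then $z_0\in Z$ is tame if and only if $\chi_{z_0}=\chi^*$.
\end{proposition}

\begin{proof}
Put $N=n+1$. Let $z(t)$ be an arc at $z_0$ that is generically in the open set of Lemma~\ref{lem:count}, and let $X=X_{z(t)}$. If $z_0$ is tame, we can choose the arc so that $X$ is tame. Take a general $\nu\in\CC^N$ whose entries are linearly independent over $\QQ$. Each critical point $p$ satisfies $\langle\nu,\val p\rangle=0$, so it does not escape. Therefore $\chi_{z_0}=\chi^*$.

Conversely, assume $\chi_{z_0}=\chi^*$. We show in three steps that $X$ is tame. The conormal bundle
\[
\Lambda=\{(x,\eta)\in X\times K^N\mid\eta\text{ is conormal to }X\text{ at }x\}
\]
is irreducible of dimension $N$, and the form $\sum_i\eta_i\,dx_i/x_i$ vanishes identically on it. By Lemma~\ref{lem:count}, the projection $\Lambda\to K^N$ is generically finite of degree $\chi^*>0$. Fix $m\in\ZZ^N$, and let $\Phi_m\in K(\eta)[T]$ be the monic characteristic polynomial of $x^m$ for the field extension $K(\Lambda)/K(\eta)$.

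\smallskip\noindent
\emph{Step 1: the coefficients of $\Phi_m$ have poles only along hyperplanes $\langle\eta,v\rangle=0$ with $v\in\ZZ^N$ and $\langle m,v\rangle\ne0$.}
Suppose that a coefficient has a pole along an irreducible hypersurface $H\subset K^N$. Then $x^m$ is not integral over the local ring of $H$. So $x^m$ has a pole along a prime divisor $H'$ lying over $H$ in the normalization of $K^N$ in $K(\Lambda)$. Put $v_i=\ord_{H'}(x_i)$, so that $\langle m,v\rangle<0$. The functions $\eta_i$ are regular along $H'$. Taking the residue of $\sum_i\eta_i\,dx_i/x_i=0$ along $H'$ shows that $\langle\eta,v\rangle$ vanishes on $H'$. Hence $H$ is the hyperplane $\langle\eta,v\rangle=0$.

\smallskip\noindent
\emph{Step 2: integrality.}
By Step 1, there is a product $\lambda_m(\eta)$ of linear forms $\langle\eta,v\rangle$, with $v\in\ZZ^N$ and $\langle m,v\rangle\neq0$, such that $\lambda_m\Phi_m\in K[\eta,T]$. For general $\nu\in\CC^N$, we have $\Phi_m(\nu,T)=\prod_p(T-p^m)$, where $p$ runs over the critical points for $\nu$. None of them escapes, so $\lambda_m(\nu)\Phi_m(\nu,T)\in\OO[T]$. It follows that
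\[
\lambda_m\Phi_m\in\OO[\eta,T].
\]
Indeed, otherwise the coefficient of the most negative power of $t$ would be a nonzero complex polynomial vanishing at all general $\nu$. Moreover, the regular function $(\lambda_m\Phi_m)(\eta,x^m)$ vanishes on all of $\Lambda$, since $\Lambda$ is irreducible.

\smallskip\noindent
\emph{Step 3: conclusion.}
Let $(p,\eta)\in\Lambda$ with $\eta\in\OO^N$. Write $\bar\eta=\sum_jc_jm_j$, where $m_j\in\ZZ^N$ and the numbers $c_j\in\CC$ are linearly independent over $\QQ$. Let $m=\pm m_j$. For $v\in\ZZ^N$, the condition $\langle m,v\rangle\ne0$ implies $\langle\bar\eta,v\rangle\ne0$. Thus $\lambda_m(\eta)$ is a unit of $\OO$. By Step 2, $p^m$ is a root of a monic polynomial over $\OO$, so $\langle m,\val p\rangle\geq0$. Using both signs, we get $\langle m_j,\val p\rangle=0$ for all $j$. Hence $\langle\bar\eta,\val p\rangle=0$.
\end{proof}

\subsection{General hypersurface sections}

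A derivation $\delta$ of $\CC$ acts on $K$ coefficientwise, and then $\delta c/c\in\OO$ for all $c\in K^*$. If $\delta$ is any derivation of $K$ and $g$ is a Laurent polynomial over $K$, we write $g^\delta$ for the polynomial obtained by applying $\delta$ to its coefficients.

\begin{lemma}\label{lem:der}
Let $X\subset(K^*)^N$ be smooth and closed. Let $\delta$ be a derivation of $K$ that kills the coefficients of a set of generators of the ideal of $X$. If $p\in X\setminus V(g)$ is a zero of the restriction of $\omega_\nu+s\,dg/g$ to $X$, then
\[
s\,\frac{g^\delta(p)}{g(p)}\,=\,s\,\frac{\delta(g(p))}{g(p)}+\sum_{i=1}^N\nu_i\frac{\delta p_i}{p_i}.
\]
\end{lemma}

\begin{proof}
Applying $\delta$ to the equations of $X$ shows that $\delta p\in T_pX$. Evaluate the form on this vector, and use $\delta(g(p))=g^\delta(p)+dg(\delta p)$.
\end{proof}

Let $B\subset\ZZ^{n+2}$ be finite and nonempty. We identify $\CC^B$ with the space of Laurent polynomials $g=\sum_{b\in B}g_bx^b$ in $x=(\alpha,y,\tau)$, and we set
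\[
X_{z,g}\,=\,(X_z\times\CC^*)\setminus V(g).
\]

\begin{proposition}\label{prop:sections}
Let $z_0\in Z$ be tame. For general $g\in\CC^B$, the number $\chi(X_{z_0,g})$ equals the generic value of $\chi(X_{z,g})$ on $Z\times\CC^B$.
\end{proposition}

\begin{proof}
With the value of $g$ as an extra coordinate, the $X_{z,g}$ form a smooth closed family in $(\CC^*)^{n+3}$ over $Z\times\CC^B$. Let $(Z\times\CC^B)^\circ$ be the open set given by Lemma~\ref{lem:count}. Choose an arc $z(t)$ at $z_0$ that is generically in the projection of this set, and such that $X=X_{z(t)}\times K^*$ is tame. Let $k_0\subset\CC$ be a countable field containing the coefficients of $z(t)$ and of generators of the ideal of $Y$.

By constructibility, it suffices to treat very general $g$. Then the arc $(z(t),g)$ is generically in $(Z\times\CC^B)^\circ$, and the $g_b$ are algebraically independent over $k_0$. Choose a general $(\nu,s)\in\CC^{n+2}\times\CC$ whose entries are linearly independent over $\QQ$. Let $p\in X\setminus V(g)$ be a zero of $\omega_\nu+s\,dg/g$ on $X$. By Lemma~\ref{lem:count}, we must show that $\val p=0$ and $\val g(p)=0$.

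Put $\pi_b=g_bp^b/g(p)$, so that $\sum_b\pi_b=1$. There is a derivation of $\CC$ over $k_0$ that sends $g_b$ to $g_b$ and the other coefficients of $g$ to $0$. Lemma~\ref{lem:der}, applied to this derivation, gives $\pi_b\in\OO$. So the vector
\[
\eta\,=\,\nu+s\sum_{b\in B}\pi_b\,b,
\]
which is conormal to $X$ at $p$, lies in $\OO^{n+2}$. If $\bar\pi_b\neq0$, then $\langle b,\val p\rangle=\val g(p)$. Since $X$ is tame, we obtain
\[
0\,=\,\langle\bar\eta,\val p\rangle\,=\,\langle\nu,\val p\rangle+s\,\val g(p).
\]
The valuations are rational numbers, so they all vanish.
\end{proof}

\section{Derivatives and Euler discriminants}\label{sec:main}

\subsection{The defining equation}

Fix a monomial order on $\NN^A$. For a nonzero polynomial $G$ on $\CC^A$, regard $G(z+u)$ as a polynomial in $u$ whose coefficients are regular functions on $Z$. Let $\lc_Z(G)$ be the coefficient of its smallest monomial. In other words, $\lc_Z(G)$ is the restriction of $\partial^\gamma G/\gamma!$ to $Z$, for the smallest $\gamma$ that makes this restriction nonzero. If $G|_Z\ne0$, then $\lc_Z(G)=G|_Z$. As $Z$ is irreducible, we have $\lc_Z(GG')=\lc_Z(G)\lc_Z(G')$.

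\begin{proposition}\label{prop:core}
Suppose that $\mult_ZE<\deg E$, and let $w\in\ZZ_{>0}^A$. For $z_0\in Z$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $z_0$ is tame;
\item $P(z_0)=P(Z)$;
\item the function $\langle w,\cdot\rangle$ has the same minimum on $P(z_0)$ and on $P(Z)$;
\item $\lc_Z(E)$ does not vanish at $z_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Let $w'\in\ZZ^A$ be arbitrary, and form $g_u$ and $U_{z,u}$ as in \eqref{eq:U} with the weight $w'$. Splitting $U_{z,u}$ according to whether $f_z$ vanishes gives
\[
\chi(U_{z,u})\,=\,\chi(X_{z,\,y+g_u})+\chi\bigl((Y\times\CC^*)\setminus V(g_u)\bigr)-\chi(X_{z,\,g_u}).
\]
The middle term does not depend on $z$. For general $u$, both $y+g_u$ and $g_u$ are, up to a scalar, general Laurent polynomials with a fixed support. By Proposition~\ref{prop:sections}, the number $\chi(U_{z_0,u})$ is therefore the generic value of $\chi(U_{z,u})$ on $Z\times\CC^A$. Lemma~\ref{lem:width} now gives $\wid_{w'}P(z_0)=\wid_{w'}P(Z)$. Since $P(z_0)\subset P(Z)$ and $w'$ is arbitrary, the two polytopes coincide.

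The implication (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). For every $z$, the set $S(z)$ contains the support of $E$, because $E$ is homogeneous. Each element of $S(z)$ is entrywise at most some element of that support. As $w$ is positive, the maximum of $\langle w,\cdot\rangle$ on $P(z)$ does not depend on $z$. It is not attained at any $\gamma\in S(z)$ with $|\gamma|<\deg E$. By (c) and the hypothesis on $\mult_ZE$, we conclude that
\begin{equation}\label{eq:widths}
\wid_wP(z_0)\,=\,\wid_wP(Z)\,>\,0.
\end{equation}
Fix a general $u$, and form $U_{z,u}$ with the weight $w$. These varieties are a family of the type \eqref{eq:family}, with ambient variety $Y\times\CC^*$ and coefficient space $Z\times\{u\}$. By Lemma~\ref{lem:width} and \eqref{eq:widths}, its signed Euler characteristic at $z_0$ is positive and equal to the generic value. By Proposition~\ref{prop:tame}, the point $z_0$ is tame for this family.

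It remains to show that $X_{z(t)}$ is tame whenever $U_{z(t),u}$ is. Write $f=f_{z(t)}$, $F=f+g_u$ and $\theta=(\alpha_1\partial_{\alpha_1},\dots,\alpha_n\partial_{\alpha_n})$. Let $(\eta,s)\in\OO^n\times\OO$ be conormal to $X_{z(t)}$ at $(p,f(p))$. This means that $\eta+s\,\theta f(p)/f(p)$ is conormal to $Y$ at $p$. Put $q=(p,t^M)$ for a large integer $M$. Then $F(q)\ne0$, and
\[
\Bigl(\eta+s\,\frac{\theta f(p)}{f(p)}-s\,\frac{\theta F(q)}{F(q)},\ \ -s\,\frac{(\tau\partial_\tau F)(q)}{F(q)},\ \ s\Bigr)
\]
is conormal to $U_{z(t),u}$ at $(q,F(q))$. All $w_a$ are positive. So, for large $M$, this vector has entries in $\OO$ and residue $(\bar\eta,0,\bar s)$, and $\val F(q)=\val f(p)$. Tameness of $U_{z(t),u}$ yields $\langle\bar\eta,\val p\rangle+\bar s\,\val f(p)=0$, as required.

We have shown that (a), (b) and (c) are equivalent for every positive $w$. On a finite subset of $\NN^A$, any monomial order is induced by a positive integer weight. Choose such a weight for $S(Z)$. Then the smallest element $\gamma$ of $S(Z)$ is the unique minimizer, and (c) says that $\gamma\in S(z_0)$. This is (d).
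\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $Z\subset\CC^A$ be an irreducible subvariety with $\chi^*>0$. For every monomial order,
\begin{equation}\label{eq:main}
\nabla_\chi(Z)\,=\,\{z\in Z\mid\lc_Z(E)(z)=0\}.
\end{equation}
Moreover, for $z\in Z$ one has
\[
\chi_z=\chi^*\iff\mult_zE=\mult_ZE\iff P(z)=P(Z).
\]
If $Y=(\CC^*)^n$ and $A$ affinely generates $\ZZ^n$, then $\nabla_\chi(Z)$ is the zero set of
\[
\lc_Z(E_A)\,=\,\prod_Q\lc_Z(\Delta_{A\cap Q})^{m_Q}.
\]
\end{theorem}

\begin{proof}
Corollary~\ref{cor:degmult} gives $\deg E-\mult_ZE\geq\chi^*>0$. The first two claims follow from Proposition~\ref{prop:tame} and Proposition~\ref{prop:core} with $w=(1,\dots,1)$. The last one follows from Theorem~\ref{thm:esterov}.
\end{proof}

The operation $\lc_Z$ is multiplicative, and multiplicities are additive and upper semicontinuous. Hence $E$ can be replaced by any polynomial with the same zero set, both in \eqref{eq:main} and in the criterion on multiplicities. For instance, when $Y$ is the torus part of a reciprocal linear space and $f_z$ is a linear form, one may use the principal matroid determinant, by \cite[Theorem~6.1]{MT}.

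\begin{example}\label{ex:cubic2}
In Example~\ref{ex:cubic1}, the plane $Z$ is parametrized by $z=(b,\,c-2b,\,b-2c,\,c)$. Each of the four first derivatives of $\Delta_A$ restricts to $-4(b+c)^3$. For every monomial order we get $\lc_Z(E_A)=-4bc(b+c)^3$, which includes the missing component.
\end{example}

\subsection{Families with vanishing Euler characteristic}

If $\chi^*=0$, then $\nabla_\chi(Z)$ is empty, but $\lc_Z(E)$ may have zeros. For hyperplanes this was noted after \cite[Theorem~4.1]{FM}. We now identify these zeros. Let $Y=(\CC^*)^n$, let $A$ affinely generate $\ZZ^n$, and assume $Z\neq\{0\}$. The following lemma is well known (compare \cite{GL}), and we include a short proof.

\begin{lemma}\label{lem:positive}
If the Newton polytope of a Laurent polynomial $f$ in $n$ variables has dimension $n$, then $\chi((\CC^*)^n\setminus V(f))\ne0$.
\end{lemma}

\begin{proof}
Suppose the Euler characteristic is zero. By Theorem~\ref{thm:huh}, the map $\mu=\theta f/f$ to $\CC^n$ is not dominant. So some $\alpha_j$ is transcendental over the field $\CC(\mu)$. Complete $\alpha_j$ to a transcendence basis of $\CC(\alpha)$ over $\CC(\mu)$, and extend the $\alpha_j$-adic valuation to $\CC(\alpha)$. This gives a divisorial valuation $\ord$ that is trivial on $\CC(\mu)$, with $v=(\ord\alpha_i)_i\ne0$. Taking residues in $df/f=\sum_i\mu_i\,d\alpha_i/\alpha_i$ gives $\ord f=\langle v,\mu\rangle$ in the residue field, and hence in $\CC(\mu)$. Thus $\langle v,a\rangle=\ord f$ for all exponents $a$ of $f$, a contradiction.
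\end{proof}

Let $e$ be the dimension of the Newton polytope of $f_z$ for general $z\in Z$. An affine automorphism of $\ZZ^n$ changes neither $\chi_z$ nor $E_A$. After applying one, we may assume that all $f_z$ with $z\in Z$ involve only $\alpha_1,\dots,\alpha_e$. We call $X_z^{\rm ess}=(\CC^*)^e\setminus V(f_z)$ the \emph{essential family}. It satisfies $X_z=X_z^{\rm ess}\times(\CC^*)^{n-e}$. By Lemma~\ref{lem:positive}, its generic Euler characteristic is nonzero, and $\chi^*>0$ if and only if $e=n$.

\begin{theorem}\label{thm:ess}
For every irreducible $Z\neq\{0\}$ and every monomial order, the zero set of $\lc_Z(E_A)$ is the Euler discriminant of the essential family.
\end{theorem}

\begin{proof}
For $z\neq0$ and general $u$, the Newton polytope of $f_zf_u$ has dimension $n$. By Corollary~\ref{cor:degmult} and Lemma~\ref{lem:positive}, we have $\mult_ZE_A<\deg E_A$. So Proposition~\ref{prop:core} shows that $\lc_Z(E_A)$ vanishes exactly at the points that are not tame. A torus factor does not affect tameness. It remains to apply Proposition~\ref{prop:tame} to the essential family.
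\end{proof}

\subsection{Hyperplanes, quadrics and subdiscriminants}

We first recover \cite[Theorem~4.1]{FM}. Let the columns of a matrix $z$ hold the coefficients of affine linear forms on a torus. The Cayley configuration $A$ is the vertex set of a product of two simplices, and $E_A$ is the product of all minors $\det z_{I,J}$ \cite[Chapters~9 and~10]{GKZ}. Every nonzero coefficient of $\det(z_{I,J}+u_{I,J})$, as a polynomial in $u$, is $\pm1$ or a minor of $z$ up to sign. Hence $\lc_Z(E_A)$ is, up to sign, a product of minors that do not vanish identically on $Z$, and each such minor occurs.

Quadrics behave in the same way. Let $z$ be a symmetric matrix of size $n+1$, let $f_z=(1,\alpha)\,z\,(1,\alpha)^T$, and let $z_I$ denote a principal submatrix. This case contains the Lee--Pomeransky polynomials of one-loop diagrams \cite{DHPT}. Euler stratifications of quadrics without square terms are studied in \cite{Old}.

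\begin{corollary}
Let $Z$ be an irreducible variety of symmetric matrices with $\chi^*>0$. Then $\nabla_\chi(Z)$ is the zero set of the product of those principal minors that do not vanish identically on $Z$.
\end{corollary}

\begin{proof}
The faces of $\Conv(A)$ correspond to the nonempty index sets $I$, and their discriminants are the minors $\det z_I$. The multiplicity of $\det z_I$ at $z$ is the corank of $z_I$. By Theorem~\ref{thm:main}, a point lies in $\nabla_\chi(Z)$ if and only if some $z_I$ has smaller rank there than generically on $Z$. The rank of a symmetric matrix is the largest size of a nonzero principal minor, and the claim follows.
\end{proof}

For polynomials in one variable, the classical subdiscriminants detect the number of distinct roots. The next result provides analogues for every $Y$ and $A$.

\begin{corollary}\label{cor:sub}
There are polynomials $D_0=1,D_1,\dots,D_{\chi^{\rm gen}}$ on $\CC^A$ such that
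\[
\chi_z\,=\,\max\{k\mid D_k(z)\neq0\}\qquad\text{for all }z\in\CC^A.
\]
In particular, each stratum $\{z\mid\chi_z=k\}$ is an affine variety, and for $j\le\chi^{\rm gen}$ the locus $\{z\mid\chi_z\le\chi^{\rm gen}-j\}$ is cut out by $j$ equations.
\end{corollary}

\begin{proof}
Fix $k\geq1$. Let $C$ be a connected component of $\{\chi_z=k\}$. It is open in the closed set $\{\chi_z\le k\}$, so $C'=\{\chi_z\le k\}\setminus C$ is closed. Each irreducible component $Z$ of $\overline C$ has $\chi^*=k$ and $\nabla_\chi(Z)=Z\setminus C$. By Theorem~\ref{thm:main}, the smallest element $\gamma$ of $S(z)$ is constant on each $Z\cap C$, hence on $C$. By the same theorem, $\partial^\gamma E$ vanishes on $\overline C\setminus C=\overline C\cap C'$.

By the Nullstellensatz, some power of $\partial^\gamma E$ equals $h_C+h'_C$, where $h_C$ vanishes on $C'$ and $h'_C$ vanishes on $\overline C$. Then $h_C$ has no zero on $C$. The sum $D_k=\sum_Ch_C$ has no zero on $\{\chi_z=k\}$, and it vanishes on $\{\chi_z<k\}$. These polynomials have the required property.
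\end{proof}

\begin{remark}
The existence of one equation is stronger than purity, even for smooth $Z$, and it fails for general smooth families of very affine varieties. Let $Z$ be an elliptic curve with its origin removed. Take a point $q$ of infinite order and a point $q'\ne q$ such that $q-q'$ is torsion. There is a rational function whose divisor is a positive multiple of $[q]-[q']$. Its graph is closed in $\CC^*\times Z$ and smooth over $Z$, and the Euler discriminant of this family is $\{q,q'\}$. No divisor $i[q]+j[q']$ with $i,j>0$ is principal on $Z$.
\end{remark}

\section{Multiplicities of the components}\label{sec:mult}

The multiplicity of an irreducible component $W$ of $\nabla_\chi(Z)$ is the drop $m_W=\chi^*-\chi_z$ at a general point $z\in W$ \cite{Est}. It need not be the order of vanishing of $\lc_Z(E)$, as Example~\ref{ex:cubic2} shows. In general no other equation does better.

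\begin{example}
Let $Z$ be a smooth affine Weierstrass cubic. Choose affine coordinates $z_0,z_1$ on the plane such that $V(z_0)$ is tangent to $Z$ at a point $q$ of infinite order, and $V(z_1)$ is a general line. For the family $f_z=z_0+z_1\alpha$, all $m_W$ are $1$, and $\sum_Wm_WW=\operatorname{div}(z_0z_1)-[q]$. No positive multiple of this divisor is principal on $Z$.
\end{example}

Nevertheless, the numbers $m_W$ can be read off from Taylor expansions. In this section $Y=(\CC^*)^n$, and $A$ affinely generates $\ZZ^n$. We recall from \cite[Chapters~8 and~10]{GKZ} that the $A$-resultant $R_A(g_0,\dots,g_n)$ is the Chow form of the projective toric variety of $A$, which has degree $\vol(A)$. It has degree $\vol(A)$ in each argument. It vanishes exactly when the $g_i$ have a common zero on that variety, and it is unchanged when a multiple of one argument is added to another. With a suitable choice of sign, $E_A(z)=R_A(f_z,\theta_1f_z,\dots,\theta_nf_z)$. We set
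\[
R(z;h,\nu)\,=\,R_A\bigl(f_h,\ \theta_1f_z-\nu_1f_z,\ \dots,\ \theta_nf_z-\nu_nf_z\bigr),\qquad h\in\CC^A,\ \nu\in\CC^n.
\]
Note that $R(z;z,\nu)=E_A(z)$. We write $\mult_zR$ for the multiplicity of $R(\,\cdot\,;h,\nu)$ at $z$, for general $(h,\nu)$. Finally, let $L_z(u)$ be the homogeneous part of lowest degree of $E_A(z+u)$. It defines the tangent cone of $E_A$ at $z$.

\begin{theorem}\label{thm:mult}
For every $z\in\CC^A$, one has
\begin{equation}\label{eq:mult1}
\vol(A)-\chi_z\,=\,\mult_zE_A-\mult_zR.
\end{equation}
If every nonempty face $Q$ of $\Conv(A)$, including $\Conv(A)$ itself, has a point $a_Q\in A$ in its relative interior, then also
\begin{equation}\label{eq:mult2}
\vol(A)-\chi_z\,=\,\sum_Q(-1)^{\dim Q}\deg_{u_{a_Q}}L_z.
\end{equation}
\end{theorem}

\begin{proof}
Choose $u\in\CC^A$ and then $\nu\in\CC^n$ very general. In particular, their entries are algebraically independent over $\QQ(z)$. Put $f=f_{z+tu}$. We apply Lemma~\ref{lem:count} to the family over $\CC^A$ and the exponent vector $(\nu,-1)$. This is allowed because critical points do not change when the exponents are rescaled. So the equations $\theta_if=\nu_if$ have $\vol(A)$ solutions $p\in(K^*)^n$ with $f(p)\neq0$, and $(p,f(p))$ escapes for exactly $\vol(A)-\chi_z$ of them. We call these solutions escaping.

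Since $E_A(z+tu)\neq0$, the common zeros of the $\theta_if-\nu_if$ on the toric variety avoid the hyperplane section $f=0$. Hence they are finite in number, and by B\'ezout's theorem they are exactly the points $p$. Thus $R(z+tu;h,\nu)$, as a form in $h$, is proportional to $\prod_pf_h(p)$. Evaluating at $h=z+tu$ determines the constant, and we obtain the Poisson formula
\begin{equation}\label{eq:poisson}
\prod_p\frac{f_h(p)}{f(p)}\,=\,\frac{R(z+tu;h,\nu)}{E_A(z+tu)}.
\end{equation}
For any derivation $\delta$ of $K$, Lemma~\ref{lem:der} applied to the torus gives
\begin{equation}\label{eq:der}
\frac{f^\delta(p)}{f(p)}\,=\,\frac{\delta(f(p))}{f(p)}-\sum_{i=1}^n\nu_i\frac{\delta p_i}{p_i}.
\end{equation}

\smallskip\noindent
\emph{Proof of \eqref{eq:mult1}.} Put $\pi_a(p)=t\,u_a\,p^a/f(p)$. Let $\delta_a$ be a derivation of $\CC$ that sends $u_a$ to $u_a$ and kills $z$, $\nu$ and all $u_b$ with $b\ne a$. For $\delta=\delta_a$, equation \eqref{eq:der} shows that $\pi_a(p)\in\OO$. For $\delta=t\,d/dt$, it shows that
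\[
\sum_{a\in A}\overline{\pi_a(p)}\,=\,\val f(p)-\langle\nu,\val p\rangle.
\]
If $p$ is escaping, the right-hand side is nonzero. In that case $\min_a\val(p^a/f(p))=-1$, and
\begin{equation}\label{eq:face}
\overline{\pi_a(p)}\ne0\iff a\in Q_p,
\end{equation}
where $Q_p$ is the face of $\Conv(A)$ on which $\langle\,\cdot\,,\val p\rangle$ is minimal. If $p$ is not escaping, then $\val(p^a/f(p))=0$ and $\overline{\pi_a(p)}=0$ for all $a$. Hence, for general $h\in\CC^A$, the left-hand side of \eqref{eq:poisson} has valuation $-(\vol(A)-\chi_z)$. The right-hand side has valuation $\mult_zR-\mult_zE_A$.

\smallskip\noindent
\emph{Proof of \eqref{eq:mult2}.} Fix $a\in A$. We claim that
\begin{equation}\label{eq:claim}
\deg_{u_a}L_z\,=\,\#\{p\text{ escaping}\mid a\in Q_p\}.
\end{equation}
Let $k\subset\CC$ be the algebraic closure of the field generated by $z$, $\nu$ and the $u_b$ with $b\neq a$. Let $k'\subset\CC$ be the algebraic closure of $k(u_a)$. The points $p$ have coordinates in $k'\{\!\{t\}\!\}$. Embed $k'$ into the field of Puiseux series in $1/u_a$ over $k$. Under this embedding, $\delta_a$ acts termwise as $u_a\,d/du_a$. For nonzero $c\in k'\{\!\{t\}\!\}$, let $\deg c\in\QQ$ be the highest exponent of $u_a$ in the coefficient of the lowest power of $t$. Then $\deg$ takes products to sums. The residue of $\delta_ac/c$ is $\deg c$ plus terms with negative powers of $u_a$. So \eqref{eq:der} gives
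\[
\overline{\pi_a(p)}\,=\,\Bigl(\deg f(p)-\sum_i\nu_i\deg p_i\Bigr)+(\text{negative powers of }u_a).
\]
If the constant term is zero, then $\deg f(p)$ and all $\deg p_i$ are zero, since they are rational. We distinguish two cases.
\begin{enumerate}[(i)]
\item If $\overline{\pi_a(p)}=0$, then the constant term is zero, and so $\deg(p^a/f(p))=0$.
\item If $\overline{\pi_a(p)}\ne0$, then $\deg\pi_a(p)\le0$, and $\deg(p^a/f(p))=\deg\pi_a(p)-1$ is negative. So the constant term is not zero. Hence $\deg\pi_a(p)=0$ and $\deg(p^a/f(p))=-1$.
\end{enumerate}
Now take $f_h=\alpha^a$ in \eqref{eq:poisson}. The numerator on the right does not involve $u_a$, because multiples of the first argument $\alpha^a$ can be subtracted from the other arguments of $R_A$. In the denominator, the coefficient of the lowest power of $t$ is $L_z(u)$. Applying $\deg$ to both sides and using \eqref{eq:face} proves \eqref{eq:claim}.

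Finally, $a_Q\in Q_p$ holds if and only if $Q\subset Q_p$. By Euler's relation, $\sum_{Q\subset Q_p}(-1)^{\dim Q}=1$. So the right-hand side of \eqref{eq:mult2} counts each escaping point once.
\end{proof}

The multiplicity $m_W$ is the value of the right-hand side of \eqref{eq:mult1} or \eqref{eq:mult2} at a general point of $W$, minus its value at a general point of $Z$. The hypothesis for \eqref{eq:mult2} is met if we replace $A$ by the set of lattice points in a large cube, and this does not change the family over $Z$.

\begin{example}
In Example~\ref{ex:cubic1}, formula \eqref{eq:mult2} reads
\[
3-\chi_z=\deg_{u_0}L_z+\deg_{u_3}L_z-\deg_{u_1}L_z.
\]
Put $\sigma=u_0+u_1+u_2+u_3$. Up to a scalar, $L_z$ equals $\sigma$ at a general point of $Z$. At general points of $V(b)$, $V(c)$ and $V(b+c)$, it equals $u_0\sigma$, $u_3\sigma$ and $\sigma^2$, respectively. The formula gives $\chi^*=2$ and $m_W=1$ for all three components.
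\end{example}

\begin{remark}
For hyperplanes, $\chi_z$ depends only on which factors of $E_A$ vanish at $z$ \cite[Theorem~1.3]{CHKO}. This fails for other supports \cite{HKNR}. Formula \eqref{eq:mult2} gives a substitute: under its hypothesis, $\chi_z$ depends only on which partial derivatives of $E_A$ vanish at $z$. For arbitrary $A$, Theorem~\ref{thm:main} shows that the Taylor polytope is constant on each connected component of a stratum $\{\chi_z=k\}$ with $k>0$. We do not know whether it determines $k$ for every $A$.
\end{remark}

\end{document}
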